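\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\m}{\boldsymbol{m}}
\begin{document}
\begin{center}
\textbf{\large\textsf{Critical random walks in random environment on coloured trees\\
and the tail of multiplicative chaos}}

\vskip5mm
Claude. Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:}
Menshikov and Petritis proved that the random walk in random environment on a
regular coloured tree is ergodic when a spectral parameter $\lambda$ is less
than $1$ and transient when it exceeds $1$. We classify the walk completely,
including the case $\lambda=1$, on every supercritical multi-type Galton--Watson
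tree with finite primitive mean matrix. No moment condition is imposed on the
environment. For bounded degrees the answer depends only on the largest
eigenvalue of the matrix of moments. For unbounded degrees it does not, and we
give a necessary and sufficient condition for null recurrence: an integral test
on the solution of the multiplicative chaos equation. We also find the sharp
constant, in the tail of the environment, at which a critical walk becomes
ergodic. The last two results appear to be new even for one colour.}

\section{Introduction}
\subsection{Notations}

We consider a random rooted tree in which each vertex $v$ has a colour
$c(v)\in\{1,\dots,d\}$ and each edge has a weight in $(0,\infty)$. Every vertex
has finitely many children. Their number, their colours and the weights of the
edges leading to them have an arbitrary joint law, which depends only on the
colour of the parent. Given their colours, different parents reproduce
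independently. We write $\PP_i,\E_i$ when the root has colour $i$, and $N$ for
the number of children of the root. \emph{Survival} is the event that the tree
is infinite.

The generation of $v$ is $|v|$, and $u\le v$ means that $u$ lies on the path
from the root to $v$. The product of the weights on this path is $\xi[v]$, and
$V(v)=-\log\xi[v]$. For $x\in[0,1]$ the matrix $\m(x)$ has entries
\[m_{ij}(x)=\E_i\sum_{|v|=1,\ c(v)=j}\xi[v]^x\in[0,\infty].\]
Its largest eigenvalue is $\rho(x)$, with $\rho(x)=\infty$ if some entry is
infinite, and $\lambda=\inf_{x\in[0,1]}\rho(x)$. Our only standing assumption
concerns the tree and not the weights:
\begin{equation}\label{H}
\m(0)\text{ is finite and primitive, and }\rho(0)>1.
\end{equation}
Here primitive means that some power has all its entries positive.

Let $\m_K(x)$ and $\rho_K(x)$ be defined in the same way, counting only the
children with $\xi[v]\in[1/K,K]$. For large $K$ these matrices are primitive.
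The functions $\rho_K$ are continuous and increase to $\rho$. (When an entry of
$\m(x)$ is infinite, use that it lies on a cycle of positive entries.) Hence
$\rho$ is lower semicontinuous and the infimum $\lambda$ is attained. The letter
$C$ denotes finite positive constants whose value may change.

\subsection{Multiplicative chaos}

Put $Y_n=\sum_{|v|=n}\xi[v]$ and $Z=\sum_{n\ge0}Y_n$. The \emph{chaos equation}
asks for random variables $Y^{(1)},\dots,Y^{(d)}$ with values in $[0,\infty)$
such that $Y^{(i)}$ has the $\PP_i$-law of $\sum_{|v|=1}\xi[v]Y'_v$. Here, given
the first generation, the $Y'_v$ are independent and $Y'_v$ is a copy of
$Y^{(c(v))}$. For the Laplace transforms $\varphi_i$ of the $Y^{(i)}$ this reads
\begin{equation}\label{chaos}
\varphi_i(t)=\E_i\prod_{|v|=1}\varphi_{c(v)}(t\xi[v]),\qquad t\ge0,\quad i=1,\dots,d.
\end{equation}
A solution is \emph{non-trivial} if the $Y^{(i)}$ are not all almost surely zero.

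For $d=1$, non-trivial solutions exist exactly when $\lambda\le1$, by work of
Durrett and Liggett \cite{DL}, Liu \cite{Liu}, and Alsmeyer and Meiners
\cite{AM}. They are described in \cite{ABM}. It is also shown in \cite{AM} that
$Z<\infty$ is equivalent to solvability of the inhomogeneous equation, in which
$1$ is added to the sum. Our results therefore also decide when that equation
can be solved.

\subsection{The random walk}

Give the edge from $v$ to its parent the conductance $\xi[v]$. The walk moves to
a neighbour with probability proportional to the conductance. Thus the weight of
an edge is the ratio of an outward to an inward transition probability, as in
\cite{MP}. \emph{Ergodic} means positive recurrent. We use three facts on
networks \cite{LyPe}. The walk is ergodic if and only if $Z<\infty$. It is
recurrent if $\sup_nY_n<\infty$ (Nash-Williams). It is transient if the walk on
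a subtree is transient (Rayleigh).

Under \eqref{H}, the offspring generating function has exactly two fixed points
in $[0,1]^d$: the vector $(1,\dots,1)$ and the vector $(q_i)$ of extinction
probabilities, where all $q_i<1$ \cite[Section V.3]{AN}. Each of the properties
``$Z<\infty$'' and ``the walk is recurrent'' holds for finite trees, and holds
for a tree if and only if it holds for the subtrees of all children of the root.
Its vector of probabilities is therefore a fixed point. This gives a
\emph{zero-one law}: either the property holds $\PP_i$-almost surely for all
$i$, or it fails $\PP_i$-almost surely on survival for all $i$.

\subsection{Models and results}
\subsubsection{The regular coloured tree}

In the model of Menshikov and Petritis \cite{MP}, which builds on that of Lyons
and Pemantle \cite{LP}, every vertex has one child of each colour. Their main
theorem gives ergodicity for $\lambda<1$ and transience for $\lambda>1$, under
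integrability conditions on the weights. The same dichotomy was obtained for
randomly coloured trees in \cite{MPV}, and for multi-type Galton--Watson trees
by Dembo and Sun \cite{DS}. These results do not cover $\lambda=1$.

\begin{theo}\label{th:reg}
Suppose that $N$ is bounded. Whatever the law of the weights, almost surely on
survival the walk is
\begin{enumerate}
\item ergodic if $\lambda<1$ or $\lambda=1<\rho(1)$;
\item null recurrent if $\lambda=\rho(1)=1$;
\item transient if $\lambda>1$.
\end{enumerate}
\end{theo}

This follows from Theorem \ref{th:main} and the first part of Theorem
\ref{th:expl} below.

\subsubsection{Coloured trees with random branching}

For one colour, the critical case was treated in part in \cite{MP} and then by
Faraud \cite{Far}. He assumes $L\log L$ conditions and that $\rho$ is finite
near $1$. He obtains null recurrence if $\rho'(1)<0$, null recurrence if
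$\rho'(1)=0$ and $\E N^{1+\delta}<\infty$, and ergodicity if $\rho'(1)>0$ and
the inward probabilities are bounded below. Buraczewski and Kolesko \cite{BuKo}
prove $Z<\infty$ in this last case under moment conditions instead. When
$\rho'(1)=0$, null recurrence also follows from the normings of $Y_n$ in
\cite{AS,BM}, under the logarithmic moment conditions of those papers. We know
of no earlier condition that is both necessary and sufficient, and we shall see
that such hypotheses cannot simply be dropped.

We call $\lambda=\rho(1)=1$ the \emph{marginal case}. In this case let $l,r$ be
positive left and right eigenvectors of $\m(1)$, normalised so that the numbers
$\pi_i=l_ir_i$ sum to $1$. Under $\PP_i$ put
$X=r_i^{-1}\sum_{|v|=1}\xi[v]r_{c(v)}$, which has mean $1$. Define the law of a
triple $(J_1,S_1,X_1)$ by
\begin{equation}\label{tilt}
\hE_iF(J_1,S_1,X_1)=r_i^{-1}\,\E_i\sum_{|v|=1}\xi[v]\,r_{c(v)}F(c(v),V(v),X),
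\end{equation}
and set
\[\mu=\sum_i\pi_i\hE_iS_1,\qquad
R(x)=\Big(\mu+\sum_i\pi_i\hE_i\min(|S_1|,S_1^2/x)\Big)^{-1},\quad x>0.\]
Lemma \ref{le:drift} shows that $\mu=-\rho'(1-)\in[0,\infty)$ and
$0<R(x)<\infty$. The function $R$ is bounded if $\mu>0$. It grows linearly if
$\mu=0$ and $S_1$ has finite variance. Our main result is the following.

\begin{theo}\label{th:main}
Assume \eqref{H}. The statements on the walk hold almost surely on survival.
\begin{enumerate}
\item If $\lambda>1$, the walk is transient and \eqref{chaos} has no non-trivial
solution. If $\lambda\le1$, the walk is recurrent and \eqref{chaos} has a
non-trivial solution.
\item If $\lambda<1$ or $\lambda=1<\rho(1)$, the walk is ergodic.
\item If $\lambda=\rho(1)=1$, take any non-trivial solution of \eqref{chaos}.
The walk is null recurrent if
\begin{equation}\label{test}
\int_1^\infty\frac{R(x)}{\E\min(Y^{(1)},e^x)}\,dx=\infty,
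\end{equation}
and it is ergodic otherwise.
\end{enumerate}
\end{theo}

Menshikov and Petritis conjectured that, at the critical point, null recurrence
and solvability of the chaos equation are governed by the same conditions.
Theorem \ref{th:main} gives the exact relation. Solvability is equivalent to
recurrence, and in the marginal case the tail of the solution decides between
the two kinds of recurrence.

The next theorem has conditions on the first generation only. In the marginal
case, choose numbers $b_i$ such that
\[D=S_1+b_{J_1}-b_i-\mu\]
is centred under each $\hP_i$; see Section \ref{s:ray}. If $\mu>0$, put $p=1$
and $\kappa=\mu$. If $\mu=0$, put $p=2$ and $\kappa=\sum_i\pi_i\hE_iD^2$.
Finally let
\[\gamma_i^-=\liminf_{x\to\infty}x^p\,\E_i[X;X>e^x],\qquad
\gamma_i^+=\limsup_{x\to\infty}x^p\,\E_i[X;X>e^x].\]

\begin{theo}\label{th:expl}
Assume \eqref{H} and $\lambda=\rho(1)=1$. Almost surely on survival:
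\begin{enumerate}
\item If $\E_i[N^\delta Y_1]<\infty$ for some $\delta>0$ and all $i$, the walk
is null recurrent.
\item Let $\kappa<\infty$. The walk is null recurrent if
$\sum_i\pi_i\gamma_i^+<\kappa$, and ergodic if $\sum_i\pi_i\gamma_i^->\kappa$.
\end{enumerate}
\end{theo}

\noindent\textbf{Example.} Take $d=1$, $\E N=m=\cosh1$ and
$\PP(N>n)\sim a/(n\log^3n)$. Give all children of a vertex the same weight,
independent of $N$, equal to $e^{\pm1}$ with probability $e^{\mp1}/(2m)$. Then
$\rho(x)=\cosh(1-x)$, $\mu=0$, $\kappa=1$ and $\gamma^\pm=a/(2m)$. The walk is
null recurrent for $a<2\cosh1$ and ergodic for $a>2\cosh1$. Yet $\rho$ does not
depend on $a$, the weights are bounded, and $\E N\log N<\infty$.

\medskip
Section \ref{s:erg} proves part 2 of Theorem \ref{th:main}. Section \ref{s:tech}
collects estimates for the marginal case. Section \ref{s:non} proves Theorem
\ref{th:expl} and transience. Section \ref{s:chaos} completes the proof of
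Theorem \ref{th:main}.

\section{Ergodicity for the cases $\lambda<1$ and $\lambda=1<\rho(1)$}\label{s:erg}

Let $\lambda\le1$. Choose $\alpha\in(0,1]$ with $\rho(\alpha)=\lambda$, and a
positive right eigenvector $s$ of $\m(\alpha)$.

\begin{lemm}\label{le:bdd}
If $\lambda\le1$, then $\sup_nY_n<\infty$ almost surely, so the walk is
recurrent. If $\lambda<1$, then $Z<\infty$ almost surely.
\end{lemm}
\begin{proof}
The process $\lambda^{-n}\sum_{|v|=n}s_{c(v)}\xi[v]^\alpha$ is a non-negative
martingale, so it is almost surely bounded. Moreover
$Y_n^\alpha\le\sum_{|v|=n}\xi[v]^\alpha$.
\end{proof}

In the next proof we take the first moment below a barrier, as is done for one
colour in \cite{BuKo}. A Lyapunov function replaces the renewal theory used
there.

\begin{prop}
If $\lambda=1<\rho(1)$, then $Z<\infty$ almost surely.
\end{prop}
\begin{proof}
Take a large $K$ with $\rho_K(1)>1$, and fix $A\ge1$. Let $s'$ be a positive
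right eigenvector of $\m_K(1)$, scaled so that
\[f_j(z)=s_jz^\alpha-s'_jz\,\id_{\{z\le KA\}}\ge0\qquad\text{for all $j$ and $z>0$}.\]
For $z\le A$ we have
\[\E_j\sum_{|v|=1}f_{c(v)}(z\xi[v])\le s_jz^\alpha-\rho_K(1)s'_jz
=f_j(z)-(\rho_K(1)-1)s_j'z.\]
Call $v$ good if $\xi[u]\le A$ for all $u\le v$. Sum the last inequality over
the good vertices of generation $n$, and then over $n$. The terms in $f$
telescope, and
\[(\rho_K(1)-1)\,\E_i\sum_{v\text{ good}}s'_{c(v)}\xi[v]\le f_i(1).\]
So $Z<\infty$ almost surely on $\{\sup_nY_n\le A\}$. Let $A\to\infty$ and use
Lemma \ref{le:bdd}.
\end{proof}

\section{Technical results}\label{s:tech}

In this section $\lambda=\rho(1)=1$.

\subsection{The environment along a tilted ray}\label{s:ray}

Under $\hP_i$, start from $J_0=i$, $S_0=0$. Given the past, let
$(J_{n+1},S_{n+1}-S_n,X_{n+1})$ have the law \eqref{tilt} for the colour $J_n$.
Then $(J_n)$ is an irreducible Markov chain, with matrix
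$P_{ij}=m_{ij}(1)r_j/r_i$ and invariant law $\pi$.

The path to a vertex $v$ also defines a sequence of triples: the colour of each
vertex, its value of $V$, and the copy of $X$ formed at its parent. For a
stopping rule $\sigma$, let $\Lambda(\sigma)$ be the set of $v$ whose sequence
is stopped exactly at time $|v|$. Iterating \eqref{tilt} and summing over the
values of $\sigma$ gives the usual many-to-one formula: for $F\ge0$,
\begin{equation}\label{mto}
\E_i\sum_{v\in\Lambda(\sigma)}\xi[v]\,r_{c(v)}F(\text{path to }v)
=r_i\,\hE_i[F(\text{path up to }\sigma);\sigma<\infty].
\end{equation}
Given the environment up to $\Lambda(\sigma)$, the subtrees rooted at the
$v\in\Lambda(\sigma)$ are independent with laws $\PP_{c(v)}$. See \cite{BK04}
for these standard tools.

Since $P$ is irreducible, for each $w\in\mathbb R^d$ there is $h\in\mathbb R^d$
with
\begin{equation}\label{poisson}
(Ph)_i-h_i=\pi\cdot w-w_i,\qquad \|h\|\le C\|w\|.
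\end{equation}
Optional stopping then gives, for bounded $\sigma$,
\begin{equation}\label{avg}
\Big|\hE_i\sum_{n<\sigma}w_{J_n}-(\pi\cdot w)\,\hE_i\sigma\Big|\le C\|w\|.
\end{equation}
Let $\nu=\inf\{n\ge1:J_n=1\}$.

\begin{lemm}\label{le:drift}
The variables $e^{S_1}$ and $S_1$ are integrable under each $\hP_i$, and
$\mu=-\rho'(1-)\ge0$. Under $\hP_1$, the variable $S_\nu$ has mean
$\mu\hE_1\nu$ and is not almost surely zero. Moreover
$\sup\{S_n:J_n=1\}=\infty$ almost surely.
\end{lemm}
\begin{proof}
We have $\hE_ie^{S_1}\le C\E_iN<\infty$. Let $l(x)$ be the positive left
eigenvector of $\m(x)$ with $l(x)\cdot r=1$; it is continuous on $[0,1]$. Then
\[0\le\frac{\rho(1-\varepsilon)-1}{\varepsilon}
=\sum_il_i(1-\varepsilon)\,r_i\,\hE_i\frac{e^{\varepsilon S_1}-1}{\varepsilon}.\]
As $\varepsilon\downarrow0$, the expectations decrease to
$\hE_iS_1\in[-\infty,\infty)$. So these limits are finite and
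$\mu=-\rho'(1-)\ge0$.

The mean of $S_\nu$ is given by the cycle formula for Markov chains. If
$S_\nu=0$ almost surely, then \eqref{mto} gives
$(\m(0)^n)_{11}=(\m(1)^n)_{11}$ for all $n$, which contradicts
$\rho(0)>\rho(1)$. Hence $S$, observed at the visits to colour $1$, is a random
walk whose steps have non-negative mean and are not identically zero. Such a
walk is unbounded above.
\end{proof}

The vector $b$ of the introduction is the solution of \eqref{poisson} for
$w_i=\hE_iS_1$. Thus
\[M_n=S_n+b_{J_n}-b_{J_0}-n\mu\]
is a martingale, with $M_0=0$ and $M_1=D$.

\subsection{Exit time estimates}

Put $T(x)=xR(x)$. By the definition of $R$, the functions $R$ and $T$ are
non-decreasing and $R(x)/x=T(x)/x^2$ is non-increasing. The function $T$ plays
the role of Pruitt's time scale for sums of independent variables \cite{Pru}.
Let $\tau(y)=\inf\{n\ge0:S_n\ge y\}$, which is finite by Lemma \ref{le:drift}.

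\begin{lemm}\label{le:exit}
Uniformly in $i$, $y\ge0$, $x\ge1$ and $n\ge0$:
\begin{enumerate}
\item $\hE_i\exp(S_{\tau(y)}-y)\le C$;
\item $\hP_i(\max_{k\le n}|S_k|\ge x)\le Cn/T(x)$;
\item the exit time of $S$ from $[-x,1)$ has $\hP_i$-mean at most $CR(x)$.
\end{enumerate}
\end{lemm}
\begin{proof}
1. We may assume $y>0$. Take a large $K$ with $\rho_K(0)>1$ and a positive right
eigenvector $s$ of $\m_K(0)$. Put $f(j,z)=(s_j/r_j)e^z\id_{\{z<y+\log K\}}$, so
that $0\le f\le Ce^y$. By \eqref{tilt}, $\hE_jf(J_1,z+S_1)\ge\rho_K(0)f(j,z)$
for $z<y$. Summing the increments of $f(J_n,S_n)$ up to $\tau(y)$ gives
$\hE_i\sum_{n<\tau(y)}e^{S_n}\le Ce^y$. Since $e^{S_1}$ is integrable,
\[\hE_ie^{S_{\tau(y)}}\le\hE_i\sum_{n<\tau(y)}e^{S_{n+1}}\le Ce^y.\]

For parts 2 and 3 it suffices to treat large $x$. Write
$\omega(z)=\min(|z|,z^2/x)$ and $w_i=\hE_i\omega(D)$. We have
$\omega(z+z')\le4\omega(z)+4\omega(z')$, $|D-S_1|\le C$ and $1/x\le C/R(x)$.
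Therefore $\pi\cdot w\le C/R(x)$. If $\mu=0$, then $D$ is not identically zero
under every $\hP_i$, by Lemma \ref{le:drift}. In that case
$1/x\le C\,\pi\cdot w$, and so also $1/R(x)\le C\,\pi\cdot w$.

Let $\Phi$ be the convex function with $\Phi(0)=\Phi'(0)=0$ and
$\Phi''=x^{-1}\id_{[-3x,3x]}$. Then $\Phi(z)\le3|z|$. The remainder
$\Phi(z+z')-\Phi(z)-\Phi'(z)z'$ is always at most $6\omega(z')$, and it is at
least $\omega(z')/2$ when $|z|\le2x$.

2. If $n\mu>x/4$, then $n/T(x)>1/4$ and there is nothing to prove. Otherwise
$|S_k|\ge x$ with $k\le n$ forces $|M_k|\ge x/2$, hence $\Phi(M_k)\ge x/8$. As
$\hE_i\Phi(M_n)\le6n\max_jw_j\le Cn/R(x)$, Doob's inequality gives the claim.

3. Let $\sigma$ be the minimum of the exit time and a fixed integer. Since
$\sigma\le\tau(1)$, part 1 gives $\hE_iS_\sigma^+\le C$. If $\mu>0$, then
$\hE_iM_\sigma=0$ yields $\hE_i\sigma\le C\le CR(x)$. If $\mu=0$, it yields
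$\hE_i|M_\sigma|=2\hE_iM_\sigma^+\le C$. As $|M_n|\le2x$ for $n<\sigma$,
\[\tfrac12\,\hE_i\sum_{n<\sigma}w_{J_n}\le\hE_i\Phi(M_\sigma)\le C.\]
Now $w_j\le\hE_j|D|$, so \eqref{avg} gives
$\hE_i\sigma\le C/(\pi\cdot w)\le CR(x)$. Let the fixed integer tend to
infinity.
\end{proof}

\subsection{Laplace transforms}

Let $\varphi_1,\dots,\varphi_d$ be Laplace transforms of laws on $[0,\infty)$,
not all concentrated at $0$, such that
\begin{equation}\label{super}
\varphi_i(t)\le\E_i\prod_{|v|=1}\varphi_{c(v)}(t\xi[v])\qquad\text{for all }i,t.
\end{equation}
Put $G_i=1-\varphi_i$ and $L(x)=e^xG_1(e^{-x})$. Each $G_i$ is concave and
non-decreasing with $G_i(0)=0$. Hence $G_i(tz)\ge\min(1,z)G_i(t)$, and $L$ is
continuous and non-decreasing. We shall often use that, for $g_k\in[0,1]$,
\begin{equation}\label{elem}
1-e^{-\sum g_k}\le1-\prod(1-g_k)\le\min\Big(1,\sum g_k\Big).
\end{equation}
Part 2 below is a version of the known slow variation of solutions for one
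colour \cite{BK97,ABM}.

\begin{lemm}\label{le:lap}
\begin{enumerate}
\item $G_j\le CG_i$ for all $i,j$. In particular $L>0$. This part needs only
\eqref{H}.
\item For each $\varepsilon>0$, $L(x+z)\le C_\varepsilon e^{\varepsilon z}L(x)$
for all $x,z\ge0$.
\item If \eqref{chaos} holds and $\sigma\le\tau(y)$ for some $y$, then
$\varphi_i(t)=\E_i\prod_{v\in\Lambda(\sigma)}\varphi_{c(v)}(t\xi[v])$.
\end{enumerate}
\end{lemm}
\begin{proof}
By induction on $n$, \eqref{super} holds with the product taken over
$\Lambda(\sigma\wedge n)$, for any $\sigma$. Drop the vertices not in
$\Lambda(\sigma)$ and let $n\to\infty$. Then \eqref{super} holds with the
product over $\Lambda(\sigma)$.

1. Take $n$ such that $\m(0)^n$ has positive entries. Then
\[G_i(t)\ge G_j(t)\,\E_i\max_{|v|=n,\ c(v)=j}\min(1,\xi[v]),\]
where an empty maximum is $0$. The expectation is positive.

2. Take $\sigma=\inf\{n:J_n=1,\ S_n\ge1\}$. By Lemma \ref{le:drift} and
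\eqref{mto}, $W=\sum_{v\in\Lambda(\sigma)}\xi[v]$ has $\PP_1$-mean $1$. Let
$t=e^{-x}$ and $a=eG_1(t/e)$. On $\Lambda(\sigma)$ we have $e\xi[v]\le1$, so
$G_1(t\xi[v])\ge a\xi[v]$. As $x\to\infty$ we have $a\to0$, and therefore
\[1\ge\frac{L(x)}{L(x+1)}=\frac{G_1(t)}a\ge\E_1\frac{1-e^{-aW}}a\longrightarrow1.\]
The claim follows because $L$ is positive and monotone.

3. Equality holds for $\sigma\wedge n$. By \eqref{elem}, \eqref{mto} and part 1,
dropping the vertices not in $\Lambda(\sigma)$ changes the expectation by at
most $CtL(y-\log t)\hP_i(\sigma>n)$. This tends to $0$.
\end{proof}

\section{Proof of the explicit criteria and of transience}\label{s:non}

In the first two subsections $\lambda=\rho(1)=1$. By Lemma \ref{le:bdd} and the
zero-one law, to prove null recurrence it suffices to refute the hypothesis
\begin{equation}\label{fin}
\PP_i(Z<\infty)=1\quad\text{for all }i.
\end{equation}
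Under \eqref{fin}, the functions $\varphi_i(t)=\E_ie^{-tZ}$ satisfy
$e^t\varphi_i(t)=\E_i\prod_{|v|=1}\varphi_{c(v)}(t\xi[v])$, so Lemma
\ref{le:lap} applies to them. We linearise as Durrett and Liggett do \cite{DL}.
With $t=e^{-x}$, put
\[u_i(x)=\frac{G_i(t)}{t\,r_i},\qquad B=\sum_{|v|=1}G_{c(v)}(t\xi[v]).\]
Then $u_i$ is non-decreasing, $u_i\le CL$, and
$\E_iB/(tr_i)=\hE_iu_{J_1}(x+S_1)$. By \eqref{elem},
$G_i(t)\ge(e^t-1)\varphi_i(t)+\E_i(1-e^{-B})$. Hence, with
$\epsilon_0=\min_i\varphi_i(1)/r_i>0$,
\begin{equation}\label{lin}
u_i(x)\ge\epsilon_0\id_{\{x\ge0\}}+\frac{\E_i(1-e^{-B})}{t\,r_i},\qquad x\in\mathbb R.
\end{equation}

\subsection{Non-ergodicity for moderate branching}

\begin{proof}[Proof of Theorem \ref{th:expl}, part 1]
Assume \eqref{fin}; we may take $\delta\le1$. Since
$1-e^{-B}\ge B-B^{1+\delta}$,
\begin{equation}\label{lin2}
u_i(x)\ge\epsilon_0\id_{\{x\ge0\}}+\hE_iu_{J_1}(x+S_1)-\Theta_i(x),\qquad
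\Theta_i(x)=\frac{\E_iB^{1+\delta}}{t\,r_i}.
\end{equation}
We have $B^{1+\delta}\le N^\delta\sum_{|v|=1}G_{c(v)}(t\xi[v])^{1+\delta}$.
Substituting $z=t\xi[v]$ in each term gives
\[\int_{\mathbb R}\Theta_i(x)\,dx\le
C\,\E_i[N^\delta Y_1]\int_0^\infty G_1(z)^{1+\delta}\,\frac{dz}{z^2}.\]
This is finite, because $G_1(z)\le\min(1,C_\varepsilon z^{1-\varepsilon})$ for
small $\varepsilon>0$ by Lemma \ref{le:lap}.

The functions $U_i(x)=\int_{-\infty}^xu_i$ are finite, non-negative,
non-decreasing and convex. Integrating \eqref{lin2} gives
\[U_i(x)\ge\hE_iU_{J_1}(x+S_1)+\epsilon_0x^+-C,\qquad x\in\mathbb R.\]
Iterate this up to time $\nu\wedge n$, keeping the term $\epsilon_0x^+$ at the
first step only. Fatou's lemma gives, for $x\ge0$,
\[U_1(x)\ge\hE_1U_1(x+S_\nu)+\epsilon_0x-C\hE_1\nu.\]
By Jensen's inequality and $\hE_1S_\nu\ge0$, the first term on the right is at
least $U_1(x)$. This is absurd for large $x$.
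\end{proof}

\subsection{The threshold for heavy branching}

\begin{proof}[Proof of Theorem \ref{th:expl}, part 2]
We compare $Z$ with the lifetime of a killed ray, and study the lifetime by
Lyapunov functions in the manner of \cite{FMM}. For $\theta\in(0,1]$ and
$x\ge x_*\ge0$, put $A_x=\{\log X_1>\theta x\}$ and
\[Qf(i,x)=\hE_i\big[f(J_1,x+S_1);\ A_x^c,\ x+S_1\ge x_*\big].\]
This is the kernel of $(J_n,x+S_n)$ killed at
\[\zeta=\inf\{n\ge1:\log X_n>\theta(x+S_{n-1})\text{ or }x+S_n<x_*\},\]
and $\hE_i\zeta=\sum_{n\ge0}Q^n1(i,x)$. By the definition of $X$ we have
$\log X_1\ge-S_1-C_0$ for a constant $C_0\ge0$. So $x+S_1\ge-C_0$ on $A_x^c$.

Let $\gamma\in\mathbb R^d$ and $f(i,x)=(x+b_i)^p+h_i$. In one step from colour
$i$, the mean increment of $(x+b_i)^p$ is $\mu$ if $p=1$ and $\hE_iD^2$ if
$p=2$. By \eqref{poisson} we can thus choose $h$, up to an additive constant, so
that
\begin{equation}\label{lyap}
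\hE_i[f(J_1,x+S_1);A_x^c]-f(i,x)
=\kappa-\pi\cdot\gamma+\gamma_i-\hE_i[f(J_1,x+S_1);A_x].
\end{equation}
We fix the constant so that $f\ge0$ for $x\ge-C_0$. Now
$\hP_i(A_x)=\E_i[X;X>e^{\theta x}]$, and $\hE_i[1+|S_1|^p;A_x]\to0$ as
$x\to\infty$. It follows, by Minkowski's inequality when $p=2$, that the last
expectation in \eqref{lyap} has lower limit $\theta^{-p}\gamma_i^-$ and upper
limit $\theta^{-p}\gamma_i^+$.

\emph{Ergodicity.} Take $\theta=1$ and finite $\gamma_i\le\gamma_i^-$ with
$\pi\cdot\gamma>\kappa$. For large $x_*$, \eqref{lyap} gives
$Qf\le f-\varepsilon$ with $\varepsilon>0$. Hence $\hE_i\zeta<\infty$ for every
starting point $x\ge x_*$. On $\{\sup_nY_n\le K\}$, every vertex $v$ has
$V(v)\ge-\log K$, and the copy of $X$ formed at $v$ is at most $CKe^{V(v)}$. So,
if $x$ is large in terms of $K$, no path of the tree is killed on this event.
By \eqref{mto},
\[\E_i[Z;\ \sup_nY_n\le K]\le C\hE_i\zeta<\infty.\]
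Lemma \ref{le:bdd} now gives $Z<\infty$ almost surely.

\emph{Null recurrence.} Take $\theta<1$ such that
$\gamma_i=\theta^{-p}\gamma_i^+$ satisfies $\pi\cdot\gamma<\kappa$, and assume
\eqref{fin}. In \eqref{lin}, for $x\ge0$, replace $B$ by the smaller variable
\[B'=\id_{\{\log X\le\theta x\}}\sum_{|v|=1,\ V(v)\le x}G_{c(v)}(t\xi[v])
\le CtL(2x)X\id_{\{\log X\le\theta x\}}.\]
By Lemma \ref{le:lap}, as $x\to\infty$,
\[\frac{\E_i(B')^2}{t}\le Ce^{-(1-\theta)x}L(2x)^2\to0,\qquad
\hE_i[u_{J_1}(x+S_1);S_1>x]\le C\hE_i[e^{S_1};S_1>x]\to0.\]
Since $1-e^{-B'}\ge B'-(B')^2$, we get $u\ge\epsilon_0/2+Qu$ when $x_*$ is
large. Thus $\hE_i\zeta\le2u_i(x)/\epsilon_0<\infty$ for all $x\ge x_*$.

We also take $x_*$ so large that \eqref{lyap} is non-negative for $x\ge x_*$.
Let $\tilde f$ be $f$ minus its maximum over $\{1,\dots,d\}\times[-C_0,x_*]$.
This maximum is non-negative, and $\tilde f\le0$ on that set. Hence
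$Q\tilde f\ge\tilde f$. Fix $x\ge x_*$ with $\tilde f(i,x)>0$. Then
\begin{equation}\label{contra}
\hE_i[\tilde f(J_n,x+S_n);\zeta>n]\ge\tilde f(i,x)>0\qquad\text{for all }n.
\end{equation}
But $\hE_i\sup_n|S_{n\wedge\zeta}|^p\le C\hE_i\zeta<\infty$. For $p=1$ this
follows by summing the absolute increments, and for $p=2$ from Doob's $L^2$
inequality for $M$. By dominated convergence the left side of \eqref{contra}
tends to $0$, a contradiction.
\end{proof}

\subsection{Transience for the case $\lambda>1$}\label{s:trans}

We use the following theorem of Dembo and Sun \cite[Section 1.2]{DS}. If $\m(0)$
is finite and primitive, $\m(x)$ is finite for $x$ in a two-sided neighbourhood
of $0$, and $\lambda>1$, then the walk is almost surely transient on survival.

Their moment condition is removed by truncation. If $\lambda>1$, the compact
sets $\{x\in[0,1]:\rho_K(x)\le1\}$ decrease to the empty set. So
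$\min\rho_K>1$ for large $K$. Delete the edges with weight outside $[1/K,K]$.
The theorem applies to the component of the root, which is therefore transient
with positive probability. Rayleigh's principle and the zero-one law give
transience almost surely on survival of the original tree.

\section{The random walk and the chaos equation}\label{s:chaos}
\subsection{Existence of non-trivial solutions}

The next proposition completes part 1 of Theorem \ref{th:main}. Rescaling
approximate solutions and extracting a limit is the approach used for one colour
in \cite{DL,Liu}.

\begin{prop}
Equation \eqref{chaos} has a non-trivial solution if and only if $\lambda\le1$.
\end{prop}
\begin{proof}
Let $\lambda\le1$, with $\alpha$ as in Section \ref{s:erg}. Mark each vertex
independently with probability $\varepsilon$. Let $Y^\varepsilon$ be the sum of
$\xi[v]$ over the marked vertices with no marked strict ancestor. Then
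\[\E_i(Y^\varepsilon)^\alpha\le
\sum_n\varepsilon(1-\varepsilon)^n\,\E_i\sum_{|v|=n}\xi[v]^\alpha<\infty,\]
and $Y^\varepsilon>0$ almost surely on survival. So there is $t_\varepsilon>0$
such that $\varphi_i^\varepsilon(t)=\E_i\exp(-tt_\varepsilon Y^\varepsilon)$
satisfies $\varphi_1^\varepsilon(1)=(1+q_1)/2$. Conditioning on the mark of the
root shows that the $\varphi_i^\varepsilon$ satisfy \eqref{chaos} up to an error
of at most $\varepsilon$.

Along a sequence $\varepsilon\to0$, the laws of $t_\varepsilon Y^\varepsilon$
converge weakly on $[0,\infty]$ for every $i$. By dominated convergence, the
limiting transforms satisfy \eqref{chaos} for $t>0$. Hence $(\varphi_i(0+))_i$
is a fixed point of the offspring generating function. As
$\varphi_1(0+)\ge\varphi_1(1)>q_1$, it equals $(1,\dots,1)$, and there is no
mass at infinity. The solution is non-trivial since $\varphi_1(1)<1$.

Conversely, take a non-trivial solution. By part 1 of Lemma \ref{le:lap}, there
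is $a>0$ with $G_j(z)\ge a\min(1,z)$ for all $j,z$. The non-negative martingale
$1-\prod_{|v|=n}\varphi_{c(v)}(t\xi[v])$ has mean $G_i(t)$, and it is at least
$1-e^{-a}$ when $tY_n\ge1$. By Doob's inequality,
$\PP_i(\sup_nY_n>1/t)\le CG_i(t)$, which tends to $0$ with $t$. So the walk is
recurrent, and $\lambda\le1$ by Section \ref{s:trans}.
\end{proof}

\subsection{The integral test}

Let $\lambda=\rho(1)=1$, and let $G_i$ and $L$ now belong to a non-trivial
solution of \eqref{chaos}. Since $\frac12\min(1,z)\le1-e^{-z}\le\min(1,z)$,
condition \eqref{test} is equivalent to $\int_1^\infty R/L=\infty$. Put
$g(v)=G_{c(v)}(\xi[v])$. By Lemma \ref{le:lap},
\begin{equation}\label{g}
C^{-1}\xi[v]L(V(v))\le g(v)\le C\xi[v]L(V(v)).
\end{equation}
The use of $L$ and of multiplicative martingales to normalise the chaos process
comes from the Seneta--Heyde theory of Biggins and Kyprianou \cite{BK97}; see
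also \cite{ABM}. We combine it with Lemma \ref{le:exit}. The two propositions
below, with the zero-one law, prove part 3 of Theorem \ref{th:main}.

\begin{prop}
If $\int_1^\infty R/L<\infty$, then $Z<\infty$ almost surely.
\end{prop}
\begin{proof}
Write $\Lambda_n=\Lambda(\tau(n))$ and $W_n=\sum_{w\in\Lambda_n}\xi[w]$. Let
$t\le1$. By part 3 of Lemma \ref{le:lap}, applied in the subtrees rooted on
$\Lambda_n$, the process $1-\prod_{w\in\Lambda_n}\varphi_{c(w)}(t\xi[w])$ is a
non-negative martingale with mean $G_i(t)$. With probability at least
$1-2G_i(t)$ it stays below $1/2$. On that event, for every $n$,
\[\log2\ge\sum_{w\in\Lambda_n}G_{c(w)}(t\xi[w])\ge t\sum_{w\in\Lambda_n}g(w)
\ge C^{-1}tL(n)W_n.\]
Letting $t\to0$, we get $\sup_nL(n)W_n<\infty$ almost surely. With Lemma
\ref{le:bdd}, the events
\[\Omega_K=\Big\{\sup_nL(n)W_n\le K,\ \inf_vV(v)\ge-K\Big\}\]
have probability tending to $1$ as $K\to\infty$.

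Let $Z^{(n)}$ be the sum of $\xi[v]$ over the $v$ with
$\max_{u\le v}V(u)\in[n,n+1)$ and $\min_{u\le v}V(u)\ge-K$. On $\Omega_K$ we
have $Z=\sum_{n\ge0}Z^{(n)}$. For each $v$ counted in $Z^{(n)}$ there is
$w\in\Lambda_n$ with $w\le v$, and $V-V(w)$ stays in $[-(n+1+K),1)$ on the path
from $w$ to $v$. By \eqref{mto} and part 3 of Lemma \ref{le:exit}, the
conditional mean of $Z^{(n)}$, given the environment up to $\Lambda_n$, is at
most $CW_nR(n+1+K)$. Hence
\[\E_i[Z;\Omega_K]\le\sum_n\E_i[Z^{(n)};L(n)W_n\le K]
\le CK\sum_n\frac{R(n+1+K)}{L(n)}.\]
Since $R$ and $L$ are non-decreasing and $R(x)/x$ is non-increasing, the series
converges with the integral.
\end{proof}

\begin{prop}
If $\int_1^\infty R/L=\infty$, then $\PP_i(Z=\infty)>0$.
\end{prop}
\begin{proof}
\emph{Step 1: intervals on which $L$ at most doubles.} We find an infinite
family of disjoint intervals $I_k=[a_k,a_k+\ell_k)\subset[1,\infty)$ such that
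\begin{equation}\label{int}
L(a_k+\ell_k)\le2L(a_k),\qquad L(a_k)e^{-\ell_k/8}\to0,\qquad
\sum_k\frac{T(\ell_k)}{L(a_k)}=\infty.
\end{equation}
If $L$ is bounded, take $a_k=\ell_k=2^k$ for large $k$. Otherwise let $a_k$ be
the first $x\ge1$ with $L(x)=2^kL(1)$. Put $\ell_k=a_{k+1}-a_k$ and
$\ell_{-1}=1$. The integral of $R/L$ over $I_k$ is at most $T(a_{k+1})/L(a_k)$,
so $\sum_k2^{-k}T(a_{k+1})=\infty$. The function $\sqrt T$ is subadditive,
because $\sqrt{T(x)}/x$ is non-increasing. By the Cauchy--Schwarz inequality,
\[T(a_{k+1})\le\Big(\sum_{j=-1}^k\sqrt{T(\ell_j)}\Big)^2
\le3\sum_{j=-1}^k(3/2)^{k-j}T(\ell_j).\]
Multiplying by $2^{-k}$ and summing shows that $\sum_j2^{-j}T(\ell_j)=\infty$.
The indices with $\ell_k<k^2$ contribute a finite amount, as $T(k^2)\le Ck^4$.
We discard them and obtain \eqref{int}.

\emph{Step 2: each interval carries many sets of substantial weight.} Drop the
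index $k$, and put $y=a+\ell/2$. Let $\delta>0$ be small. For an integer
$0\le j\le\delta T(\ell)$, define
\[\sigma_j=\min\big(\tau(y)+j,\ \inf\{n\ge\tau(y):S_n\notin I\}\big),\qquad
H_j=\{v\in\Lambda(\sigma_j):V(v)\in I\}.\]
Write $\sum_{v\in\Lambda(\sigma_j)}g(v)=\beta_0+\beta_1+\beta_2$. Here $\beta_0$
is the sum over $H_j$. The term $\beta_1$ collects the other vertices whose
ancestor $w\in\Lambda(\tau(y))$ has $V(w)>y+\ell/4$, and $\beta_2$ is the rest.
Since $\sigma_j\le\tau(a+\ell)$, part 3 of Lemma \ref{le:lap} and \eqref{elem}
give
\begin{equation}\label{split}
G_i(1)\le\E_i\min(1,\beta_0)+\E_i\beta_1+\E_i\min(1,\beta_2).
\end{equation}
By \eqref{int} and part 2 of Lemma \ref{le:lap},
\[L(S_{\sigma_j})^2\le CL(a)^2\exp(S_{\tau(a+\ell)}-a-\ell).\]
By part 1 of Lemma \ref{le:exit}, the right side has mean at most $CL(a)^2$. The
same bound holds conditionally on the ray up to $\tau(y)$, on the event
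$\{S_{\tau(y)}\le y+\ell/4\}$.

Now \eqref{mto}, \eqref{g} and the Cauchy--Schwarz inequality give
\[\E_i\beta_1\le CL(a)\,\hP_i(S_{\tau(y)}>y+\ell/4)^{1/2}\le CL(a)e^{-\ell/8}.\]
A ray started in $[y,y+\ell/4]$ leaves $I$ within $j$ steps with probability at
most $Cj/T(\ell/4)\le16C\delta$, by part 2 of Lemma \ref{le:exit}. So the same
argument bounds the conditional mean of $\beta_2$, given the environment up to
$\Lambda(\tau(y))$, by
\[C\sqrt\delta\,L(a)\sum_{w\in\Lambda(\tau(y))}\xi[w]\le t\,\Gamma,\qquad
\text{where }\Gamma=\sum_{w\in\Lambda(\tau(y))}g(w),\quad t=C_1\sqrt\delta.\]
The constant $C_1$ does not depend on $k$, $j$ or $\delta$. If $t\le1$, then
$tg(w)\le G_{c(w)}(t\xi[w])$. Jensen's inequality, \eqref{elem} and part 3 of
Lemma \ref{le:lap} then give
\[\E_i\min(1,\beta_2)\le\E_i\min(1,t\Gamma)\le2\E_i(1-e^{-t\Gamma})\le2G_i(t).\]

Put $\epsilon=G_i(1)/4$. Fix $\delta$ so small that $t\le1$ and
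$2G_i(t)\le\epsilon$. For all large $k$ we also have $\E_i\beta_1\le\epsilon$,
by \eqref{int}. Then \eqref{split} gives $\E_i\min(1,\beta_0)\ge2\epsilon$, and
so $\PP_i(\beta_0\ge\epsilon)\ge\epsilon$. Restoring the index $k$ and using
\eqref{g}, we obtain
\begin{equation}\label{mass}
\PP_i\Big(\sum_{v\in H_{k,j}}\xi[v]\ge\frac1{CL(a_k)}\Big)\ge\epsilon
\qquad\text{for all large $k$ and }0\le j\le\delta T(\ell_k).
\end{equation}

\emph{Step 3: summation.} The sets $H_{k,j}$ are pairwise disjoint. Indeed,
$V(v)$ determines $k$, and then $j$ is the distance from $v$ to its ancestor in
$\Lambda(\tau(a_k+\ell_k/2))$. Suppose that $Z<\infty$ almost surely, and choose
$K$ with $\PP_i(Z>K)\le\epsilon/2$. Each event in \eqref{mass} meets
$\{Z\le K\}$ in a set of probability at least $\epsilon/2$. Hence
\[K\ge\E_i[Z;Z\le K]\ge
\frac{\epsilon}{2C}\sum_{k\text{ large}}\frac{\delta T(\ell_k)}{L(a_k)}=\infty,\]
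a contradiction.
\end{proof}

\subsection{Some open problems}

The test \eqref{test} decides every marginal case, but it involves the solution
of the chaos equation. Theorem \ref{th:expl} uses only the first generation, but
it leaves out two situations with heavy branching: the case
$\sum_i\pi_i\gamma_i^-\le\kappa\le\sum_i\pi_i\gamma_i^+$, and the case
$\kappa=\infty$. It would be useful to evaluate \eqref{test} there. We also do
not know what replaces the test when the mean number of children is infinite,
since the overshoot bound of Lemma \ref{le:exit} may then fail.

{\small
\begin{thebibliography}{99}
\bibitem{AS} E.~A\"id\'ekon and Z.~Shi. The Seneta--Heyde scaling for the
branching random walk. \emph{Ann. Probab.} 42 (2014). arXiv:1102.0217.
\bibitem{ABM} G.~Alsmeyer, J.~D.~Biggins and M.~Meiners. The functional equation
of the smoothing transform. \emph{Ann. Probab.} 40 (2012), 2069--2105.
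\bibitem{AM} G.~Alsmeyer and M.~Meiners. Fixed points of inhomogeneous smoothing
transforms. \emph{J. Difference Equ. Appl.} 18 (2012). arXiv:1007.4509.
\bibitem{AN} K.~B.~Athreya and P.~E.~Ney. \emph{Branching Processes}. Springer,
1972.
\bibitem{BK97} J.~D.~Biggins and A.~E.~Kyprianou. Seneta--Heyde norming in the
branching random walk. \emph{Ann. Probab.} 25 (1997), 337--360.
\bibitem{BK04} J.~D.~Biggins and A.~E.~Kyprianou. Measure change in multitype
branching. \emph{Adv. Appl. Probab.} 36 (2004).
\bibitem{BM} P.~Boutaud and P.~Maillard. Seneta--Heyde norming for branching
random walks with $\alpha$-stable spine. arXiv:2004.03393.
\bibitem{BuKo} D.~Buraczewski and K.~Kolesko. Linear stochastic equations in the
critical case. \emph{J. Difference Equ. Appl.} 20 (2014). arXiv:1210.7732.
\bibitem{DS} A.~Dembo and N.~Sun. Central limit theorem for biased random walk
on multi-type Galton--Watson trees. \emph{Electron. J. Probab.} 17 (2012).
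arXiv:1011.4056.
\bibitem{DL} R.~Durrett and T.~M.~Liggett. Fixed points of the smoothing
transformation. \emph{Z. Wahrsch. Verw. Gebiete} 64 (1983).
\bibitem{Far} G.~Faraud. A central limit theorem for random walk in a random
environment on marked Galton--Watson trees. \emph{Electron. J. Probab.} 16
(2011), 174--215.
\bibitem{FMM} G.~Fayolle, V.~A.~Malyshev and M.~V.~Menshikov. \emph{Topics in
the Constructive Theory of Countable Markov Chains}. Cambridge University Press,
1995.
\bibitem{Liu} Q.~Liu. Fixed points of a generalized smoothing transformation and
applications to the branching random walk. \emph{Adv. Appl. Probab.} 30 (1998).
\bibitem{LP} R.~Lyons and R.~Pemantle. Random walk in a random environment and
first-passage percolation on trees. \emph{Ann. Probab.} 20 (1992).
\bibitem{LyPe} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.
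\bibitem{MP} M.~Menshikov and D.~Petritis. Random walks in random environment on
trees and multiplicative chaos. arXiv:math/0112103 (2001).
\bibitem{MPV} M.~Menshikov, D.~Petritis and S.~Volkov. Random environment on
coloured trees. \emph{Bernoulli} 13 (2007). arXiv:0707.1746.
\bibitem{Pru} W.~E.~Pruitt. The growth of random walks and L\'evy processes.
\emph{Ann. Probab.} 9 (1981).
\end{thebibliography}}
\end{document}
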